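# The capacity formula for causal adversarial channels: short proofs and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Jaggi, Langberg and Sarwate state that the capacity of every state-deterministic causal adversarial channel with one state-cost constraint equals an explicit max–min quantity $C$. We give a short proof of their achievability theorem in full generality. Their converse is false as stated: we construct a channel satisfying all their assumptions whose capacity exceeds $C$. We also give a short proof of a corrected converse, without the generalized Plotkin bound. It recovers the formula under a concavity condition, and in particular for all binary-input channels and for $q$-ary error or erasure channels.

## 1. Setting and results

### The model

Logarithms are binary. A channel consists of finite alphabets $\mathcal X,\mathcal S,\mathcal Y$, a map $W:\mathcal X\times\mathcal S\to\mathcal Y$, a cost $B:\mathcal S\to\mathbb R$, a budget $\Lambda$, and a convex set $\lambda$ of distributions on $\mathcal X$.

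Alice uses private randomness to encode a message as a word $x\in\mathcal X^n$ whose type lies in $\lambda$. James knows the code and chooses $s_t$ after seeing $x_1,\dots,x_t$, subject to $\sum_tB(s_t)\le n\Lambda$. Bob receives $y_t=W(x_t,s_t)$. A rate is achievable if the error probability can be made to tend to zero uniformly over James's strategies. Our lower bounds hold for maximal error and our upper bounds for average error, so all results apply to both criteria.

Subtracting a constant from $B$ and $\Lambda$, we assume $\min B=0\le\Lambda$. We also make explicit two nondegeneracy conditions that are tacit in [1].

- Every input letter has positive probability under some member of $\lambda$.
- Every member of $\lambda$ is a limit of length-$n$ types in $\lambda$, along the block lengths considered. Without some such condition there might be no codewords at all.

Both hold if $\lambda$ has nonempty interior in the simplex. The paper [1] further assumes a zero-cost state under which the channel is noiseless. Our proofs do not need this assumption, and our counterexample satisfies it.

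### The formula

Put
$$d(x,y)=\min\{B(s):W(x,s)=y\},\qquad g(x,x')=\tfrac12\min_y\,[d(x,y)+d(x',y)],$$
where $\min\emptyset=\infty$. Extend both functions additively to words. Then
$$2g(x,x')\le d(x,y)+d(x',y).\tag{1}$$
If $g$ is finite everywhere, fix a minimizer $y(x,x')=y(x',x)$ for each pair of letters and set
$$G(P)=\sum_{x,x'}P(x)P(x')\,g(x,x')=\sum_{x,x'}P(x)P(x')\,d\big(x,y(x,x')\big).\tag{2}$$
Otherwise set $G\equiv\infty$.

A *test channel* is a channel $V(y|x)$ that vanishes where $d(x,y)=\infty$. For an input law $P$, let $c(P,V)$ be the expectation of $d$ and let $I(P,V)$ be the mutual information. A zero-cost state gives a test channel $V^0$ of cost zero.

A *schedule* is a tuple $\mathbf P=(P_1,\dots,P_K)$ of input laws whose average lies in the closure of $\lambda$. An *attack* consists of an integer $0\le k\le K$ and test channels $V_1,\dots,V_k$. Its *information* and *cost* are, respectively,
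$$\frac1K\sum_{u\le k}I(P_u,V_u)\qquad\text{and}\qquad\frac1K\sum_{u\le k}c(P_u,V_u)+\frac1K\sum_{u>k}G(P_u).$$
Let $F(\mathbf P)$ be the least information of an attack of cost at most $\Lambda$, and define
$$C_K=\sup_{\mathbf P}F(\mathbf P),\qquad C=\limsup_{K\to\infty}C_K.$$

This is the quantity defined in [1], with $\alpha=k/K$ and time-sharing weights $1/K$. There the minimum runs over state laws, but each can be replaced by its cheapest version:

- For $u\le k$, the cheapest state law inducing $V_u$ costs $c(P_u,V_u)$.
- For $u>k$, [1] requires a state law depending on $(x,x')$ whose output law is symmetric in $x,x'$, and evaluates its cost under $P_u\otimes P_u$. By symmetry and (1) this cost is at least $G(P_u)$, and forcing the output $y(x,x')$ attains it. If $g$ has an infinite value, no such law exists.

The case $k=K$ is the first term of the minimum in [1]. Taking the closure of $\lambda$ does not change $C_K$, as the first paragraph of Section 2 shows.

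### Previous results

Dey, Jaggi, Langberg and Sarwate [2] introduced the babble-and-push converse for binary errors, and Bassily and Smith [3] proved the upper bound for erasures. Chen, Jaggi and Langberg [4,5] determined the binary and $q$-ary capacities using chunked stochastic codes and iterative list decoding.

The general statement is due to Zhang, Jaggi, Langberg and Sarwate [1]: *every rate below $C$ is achievable, and no rate above $C$ is.* Their converse uses the generalized Plotkin bound of Wang, Budkuley, Bogdanov and Jaggi [6]. I know of no other proof of the general statement and no earlier correction.

### What is new

**Theorem 1 (achievability).** For every $K$, every positive rate $R<C_K-\frac{\log|\mathcal X|}K$ is achievable, with maximal error $O(1/n)$. In particular, every rate below $C$ is achievable.

Let $\widehat G$ be the concave envelope of $G$, that is,
$$\widehat G(P)=\inf\{\varphi(P):\varphi\text{ linear and }\varphi\ge G\text{ on the simplex}\}.$$
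Define $U_K$ like $C_K$, but with $\widehat G$ in place of $G$ and with the infimum over attacks of cost strictly less than $\Lambda$.

**Theorem 2 (corrected converse).** Let $\Lambda>0$. For every $K$, no rate above $U_K$ is achievable.

**Corollary 3.** Suppose $G$ is concave or identically infinite. Then the capacity equals $C$ for all but countably many $\Lambda>0$. If in addition $g(x,x')>0$ whenever $x\ne x'$, or if $G\equiv\infty$, then for every $\Lambda>0$ the capacity equals $C$ and lies within $\frac{\log|\mathcal X|}K$ of $C_K$ for every $K$.

**Theorem 4 (counterexample).** There is a channel satisfying all the assumptions of [1] on which a rate strictly above $C$ is achievable, with exponentially small maximal error.

Thus I do not prove the whole theorem of [1]; by Theorem 4 it cannot be proved. The capacity for general nonconcave $G$ is left open.

The proof of Theorem 1 uses the chunked codes and the moving threshold of [4,5]. Compared with [1], it needs no search over jamming distributions, no approximate symmetrizability, and no interpolation between jamming trajectories. The decoder compares one number with one threshold at each step. The proof of Theorem 2 uses the attack of [2], and a short Euclidean lemma replaces the generalized Plotkin bound and completely positive decompositions.

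## 2. Achievability

**Choosing the slack.** Pick $\mathbf P$ with $F(\mathbf P)>R+\frac{\log|\mathcal X|}K$. The attacks of finite cost form a compact set, and their cost and information are jointly continuous in the attack and the schedule. Hence $F$ is lower semicontinuous. Mixing each $P_u$ slightly with a relative interior point of $\lambda$, we may assume that each $P_u$ has full support and that their average lies in $\lambda$.

If $g$ has infinite values, replace them by a constant so large that the first sum in (2) exceeds $K\Lambda$ at every $P_u$, and use that sum as $G$. This preserves both $F(\mathbf P)$ and (1).

By compactness there is $\eta>0$ such that every attack of cost at most $\Lambda+2\eta$ has information at least $R+2\eta+\frac{\log|\mathcal X|}K$. Write $\Gamma_k=\frac1K\sum_{u>k}G(P_u)$, which is $0$ for $k\ge K$. For $0\le k\le K$ we obtain
$$\frac1K\sum_{u\le k}c(P_u,V_u)\le\Lambda+2\eta-\Gamma_{k+1}\quad\Longrightarrow\quad\frac1K\sum_{u\le k}I(P_u,V_u)\ge R+2\eta.\tag{3}$$
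For $k=K$ this is immediate. For $k<K$, append $V_{k+1}=V^0$, which costs nothing and adds at most $\frac{\log|\mathcal X|}K$ information.

Define thresholds
$$\theta_k=n(\Lambda+\eta-\Gamma_{k+1}).$$
Then $\theta_K>n\Lambda$. Also $\theta_0<0$, because the conclusion of (3) is false for $k=0$.

**The code.** Take a length-$n$ type in $\lambda$ tending to the average of the $P_u$. Distribute its $n$ letters among $K$ consecutive chunks so that chunk $u$ has length $n/K+o(n)$ and type $P_u+o(1)$. For each of $\lceil2^{nR}\rceil$ messages $m$, each chunk $u$ and each seed $r\in[n]$, draw $x_u(m,r)$ independently and uniformly from that chunk's type class.

To send $m$, Alice picks independent uniform seeds $r_1,\dots,r_K$ and transmits $x_1(m,r_1)\cdots x_K(m,r_K)$. Every codeword satisfies the input constraint.

Let $d_k(x,y)$ be the sum of $d$ over the first $k$ chunks. Let $\mathcal L_k(y)$ be the set of messages having a codeword $x$ with $d_k(x,y)\le\theta_k$. For $m\ne m'$, call a seed $r$ *bad* for $(m,m',u)$ if
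$$g\big(x_u(m,r),x_u(m',r')\big)<\tfrac nK\big(G(P_u)-\eta\big)\quad\text{for some }r'.$$

**Claim.** For some constant $L$ and all large $n$, there is a code in which every list $\mathcal L_k(y)$ has at most $L$ messages and every triple $(m,m',u)$ has at most $L$ bad seeds.

*Proof.* We use the standard type estimate [7, Ch. 2]. A uniform word from a length-$\ell$ type class has joint type $Q$ with a fixed word with probability at most $(\ell+1)^{|\mathcal X|}2^{-\ell I(Q)}$, where $I(Q)$ is the mutual information of $Q$.

Fix $k$ and $y$. If $d_k(x,y)\le\theta_k$, then for large $n$ the chunkwise conditional types of $y$ given $x$ satisfy the hypothesis of (3). There are polynomially many joint types and $n^K$ codewords per message. So each message lies in $\mathcal L_k(y)$ with probability at most $2^{-n(R+2\eta-o(1))}$, independently of the others. The list therefore contains $L$ messages with probability at most $2^{-n\eta L}$.

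Now fix $(m,m',u)$ and condition on the words $x_u(m',\cdot)$. A joint type witnessing badness is bounded away from the product of its marginals, so its mutual information is bounded away from zero. The seeds are thus bad independently, each with probability at most $2^{-an}$ for a constant $a>0$. There are $L$ bad seeds with probability at most $(n2^{-an})^L$.

There are only $2^{O(n)}$ pairs $(k,y)$ and triples $(m,m',u)$. A union bound finishes the proof when $L$ is large. ∎

**The decoder.** Call a codeword $x$ *feasible* if $d(x,y)\le n\Lambda$.

> Bob finds the least $k$ for which some feasible codeword $x'$ has $d_k(x',y)\le\theta_k$, and outputs the message of such an $x'$.

The transmitted word $x$ qualifies at $k=K$, and no word qualifies at $k=0$. So Bob stops at some $k\ge1$.

Suppose Alice sends $m$ and Bob outputs $m'\ne m$. Then $m'\in\mathcal L_k(y)$. Both $x$ and $x'$ are feasible, and neither qualified at step $k-1$. Hence each has $d$-cost less than
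$$n\Lambda-\theta_{k-1}=n(\Gamma_k-\eta)$$
on the chunks after $k$. By (1), the sum of $g(x_t,x'_t)$ over those chunks is also less than $n(\Gamma_k-\eta)$. So $r_u$ is bad for $(m,m',u)$ for some $u>k$.

For fixed $k<u$, the list $\mathcal L_k(y)$ depends only on the first $k$ chunks of $y$. By causality it is independent of $r_u$. At most $L^2$ of the $n$ seeds are bad for some $m'\neq m$ in that list. Summing over $k$ and $u$, the error probability is at most $K^2L^2/n$, for every message and every causal strategy. This proves Theorem 1. ∎

## 3. The corrected converse

James must make two explanations of the output affordable at once. The following lemma provides this. Its proof is an energy-increment argument of the kind used for Szemerédi's regularity lemma.

**Lemma 5.** For $b\ge0$ and $\eta>0$ there is $p(b,\eta)>0$ with the following property. Let $Z,Z'$ be independent, with the same finitely supported law $\mu$ on the unit ball of a Euclidean space. Let $f$ be bilinear with $|f(z,z')|\le b\|z\|\|z'\|$, and suppose $f(z,z)\le\gamma$ on the convex hull of the support of $\mu$. Then
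$$\Pr\big[f(Z,Z')\le\gamma+\eta\ \text{ and }\ f(Z',Z)\le\gamma+\eta\big]\ge p(b,\eta).$$

*Proof.* Write $\bar\nu$ for the mean of a probability law $\nu$. Let $e_j$ be the maximum of $\|\bar\nu\|^2$ over laws with $\nu\le8^j\mu$ pointwise. Then $0\le e_0\le e_1\le\dots\le1$. Fix an integer $J>32b^2/\eta^2$. Choose $j<J$ with $e_{j+1}-e_j\le1/J$, and let $\nu$ attain $e_j$.

We claim that for $\|v\|\le b$, the event $\langle z-\bar\nu,v\rangle>\eta/2$ has $\nu$-probability less than $1/8$. Otherwise let $\nu_1$ be $\nu$ conditioned on this event, and write $\nu=\frac18\nu_1+\frac78\nu_2$. Both $\nu_i$ are probability laws bounded by $8\nu$, so
$$\tfrac18\|\bar\nu_1-\bar\nu\|^2\le\tfrac18\|\bar\nu_1\|^2+\tfrac78\|\bar\nu_2\|^2-\|\bar\nu\|^2\le\tfrac1J.$$
This contradicts $b\|\bar\nu_1-\bar\nu\|>\eta/2$.

Now
$$f(z,z')=f(\bar\nu,\bar\nu)+f(z-\bar\nu,z')+f(\bar\nu,z'-\bar\nu).$$
By the claim, $f(z,z')>\gamma+\eta$ has probability at most $1/4$ under $\nu\otimes\nu$. The same holds for $f(z',z)$. Since $\nu\otimes\nu\le64^J\mu\otimes\mu$, we may take $p=64^{-J}/2$. ∎

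### Proof of Theorem 2

Take a sequence of codes of rate at least $R>U_K$. Let $M$ be a uniform message and $X$ its codeword. Split time into $K$ chunks of length $n/K+O(1)$, and let $u(t)$ be the chunk containing $t$.

**Choosing the attack.** By compactness there is a tuple $\mathbf P$ such that, for each of its neighbourhoods, the probability that the chunk types of $X$ lie there does not tend to zero. This $\mathbf P$ is a schedule. So some attack $(k,V_1,\dots,V_k)$ has information less than $R$ and $\widehat G$-cost less than $\Lambda$. Call the first $k$ chunks the *prefix* and the rest the *suffix*.

For $u\le k$, choose a full-support law $Q_u$ close to the output law of $(P_u,V_u)$. For $u>k$, choose a linear $\varphi_u\ge G$ with $\varphi_u(P_u)$ close to $\widehat G(P_u)$. Identify letters with point masses. Then there are $\eta>0$ and $\beta+\gamma=\Lambda$ such that, for large $n$, every word $x$ with chunk types close enough to $\mathbf P$ satisfies
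$$\sum_{t\in\text{prefix}}D\big(V_{u(t)}(\cdot|x_t)\,\big\|\,Q_{u(t)}\big)\le n(R-2\eta),\tag{4}$$
$$\sum_{t\in\text{prefix}}c(x_t,V_{u(t)})\le n(\beta-\eta),\qquad\sum_{t\in\text{suffix}}\varphi_{u(t)}(x_t)\le n(\gamma-\eta).\tag{5}$$
Here $D$ is relative entropy. Let $E$ be the event that $X$ satisfies (4) and (5). Passing to a subsequence, $\Pr(E)$ is bounded away from zero.

James acts as follows, always using the cheapest state that produces the desired output.

1. On the prefix he applies the channels $V_{u(t)}$ independently, producing $Y^-$.
2. He draws $(M',X')$ from the conditional law of $(M,X)$ given $E$ and $Y^-$.
3. On the suffix he forces $Y_t=y(X_t,X'_t)$.

If the conditional law is undefined, or the next state would exceed his budget, he uses a zero-cost state from then on. His random choices can afterwards be fixed without lowering the average error.

We analyse the experiment without the budget cutoff, conditioned on $E$ throughout. Given $Y^-$, the pairs $(M,X)$ and $(M',X')$ are independent and identically distributed. Since $y(\cdot,\cdot)$ is symmetric, swapping the pairs preserves their joint law with $Y$.

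**The messages differ.** This is the usual strong-converse estimate. Let $V$ and $Q$ denote the products of the $V_{u(t)}$ and $Q_{u(t)}$ over the prefix. By (4) and Chebyshev's inequality, $V(Y^-|X)\le2^{n(R-\eta)}Q(Y^-)$ with probability $1-o(1)$. Each message has conditional probability at most $2^{-nR}/\Pr(E)$. Writing $\rho(m|y)$ for the law of $M'$ given $Y^-=y$, we get
$$\Pr[M'=M\mid E]\le o(1)+\sum_{m,y}\frac{2^{-nR}}{\Pr(E)}\,2^{n(R-\eta)}Q(y)\rho(m|y)=o(1).$$

**Both prefixes are cheap.** By (5) and Chebyshev's inequality, the prefix contributes at most $n\beta$ to $d(X,Y)$ with probability $1-o(1)$. By symmetry the same holds for $X'$.

**Both suffixes are cheap with probability bounded below.** This is trivial if $k=K$. Otherwise condition on $Y^-$. Define $Z_{t,x}=n^{-1/2}\mathbf 1[X_t=x]$ for $t$ in the suffix, and define $Z'$ likewise. Put
$$f(z,z')=\sum_{t\in\text{suffix}}\ \sum_{x,x'}z_{t,x}\,z'_{t,x'}\,d\big(x,y(x,x')\big).$$
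The two suffix costs are $nf(Z,Z')$ and $nf(Z',Z)$. We have $\|Z\|\le1$, and $f$ has norm at most $b=|\mathcal X|\max B$.

A point $z$ in the convex hull of the support of $Z$ has the form $z_{t,x}=n^{-1/2}\mu_t(x)$, where the $\mu_t$ are the marginals of a law on words satisfying (5). By (2),
$$f(z,z)=\frac1n\sum_{t\in\text{suffix}}G(\mu_t)\le\frac1n\sum_{t\in\text{suffix}}\varphi_{u(t)}(\mu_t)\le\gamma-\eta.$$
By Lemma 5, both suffix costs are at most $n\gamma$ with probability at least $p=p(b,\eta)$.

**Conclusion.** The event
$$A=\{M\ne M',\ d(X,Y)\le n\Lambda,\ d(X',Y)\le n\Lambda\}$$
has conditional probability at least $p-o(1)$ and is invariant under the swap. On $A$, Bob's output differs from at least one of $M,M'$. By symmetry he errs on at least half of $A$. The cutoff is never triggered on $A$, so the actual average error is at least $\Pr(E)(p/2-o(1))$. This does not tend to zero. ∎

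### Proof of Corollary 3

Here $\widehat G=G$, so $U_K(\Lambda)\le C_K(\Lambda')$ whenever $0\le\Lambda'<\Lambda$. Theorems 1 and 2 place the capacity between $C(\Lambda)$ and the left limit of $C$ at $\Lambda$. Since $C$ is monotone, these agree outside a countable set.

Under the additional hypothesis it suffices to show $U_K\le C_K+\frac{\log|\mathcal X|}K$. Consider an attack of cost exactly $\Lambda>0$.

If its prefix has positive cost, as it must when $G\equiv\infty$, mix each $V_u$ slightly with $V^0$. This lowers the cost and changes the information arbitrarily little.

Otherwise let $j>k$ be the first index with $G(P_j)>0$, and extend the prefix through chunk $j$ using $V^0$. This lowers the cost. For $k<u<j$ we have $G(P_u)=0$, so $P_u$ is a point mass. The information therefore rises by at most $\frac{\log|\mathcal X|}K$. ∎

If $g$ equals a positive constant $g_0$ off the diagonal, then $G(P)=g_0\big(1-\sum_xP(x)^2\big)$ is concave. This covers $q$-ary errors and $q$-ary erasures. With the case $G\equiv\infty$ and the trivial case $g\equiv0$, where $U_K=C_K=0$, it covers every binary-input channel at every $\Lambda>0$.

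## 4. The counterexample

In the channel below, the formula forces a choice. A varying payload carries information, while a constant payload makes confusion expensive. A code can get both benefits by repeating an earlier symbol. If James erased the first copy, the repeat carries new information. If he left it intact, the repeat is expensive to attack.

### The channel

Let $q$ be a large constant, independent of $n$, and let $T=\lceil\log q\rceil$. There are two kinds of input letters.

- A *long* letter is an element of $\mathcal A=[q]^9$.
- A *short* letter consists of a *payload* in $[q]$ and a *tag* in $[T]^2$.

Distinct short letters with the same payload are *twins*. States and outputs are sets of input letters, with $W(x,s)=s$ if $x\in s$ and $W(x,s)=\{x\}$ otherwise. The states are:

| State | Cost |
|---|---|
| the empty set | $0$ |
| a pair of letters that are not twins | $1$ |
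| a pair of twins | $2$ |
| the set $\mathcal A$, which *erases* a long letter | $10$ |

Take $\Lambda=0.97$ and $\lambda=\{P:P(\mathcal A)\le0.1\}$. The alphabets are finite, $\lambda$ is convex with nonempty interior, there is one cost constraint, and $W$ is deterministic. The empty state is free and noiseless. So all five assumptions of [1] hold.

Put $\kappa=\log(4T^2)$. We show that
$$C\le0.88\log q+\kappa,\qquad\text{while the rate }\ 0.9\log q-1.7\ \text{ is achievable.}\tag{6}$$
Since $\kappa=O(\log\log q)$, this proves Theorem 4 for large $q$.

### The upper bound on $C$

Fix a schedule. Let $a_u=P_u(\mathcal A)$, and let $\pi_u$ be the largest $P_u$-probability of the set of short letters with a given payload. Let $a\le0.1$ and $\pi$ be the averages of these numbers over $u$. Two independent letters drawn from $P_u$ are twins with probability at most $\pi_u$, so $G(P_u)\le1+\pi_u$.

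*First attack.* Use the empty state on the first $k=\min\{K,\lceil(0.03+\pi)K\rceil\}$ chunks. The cost is zero if $k=K$, and otherwise at most $1-k/K+\pi\le0.97$. Since $H(P_u)\le(1+8a_u)\log q+\kappa$, the information is at most
$$(0.03+\pi+1/K+8a)\log q+\kappa.$$

*Second attack.* Take $k=K$, erase each long letter with probability $0.97$, and otherwise use the empty state. The cost is $9.7a\le0.97$. The outputs fall into four classes: erasures, long letters, short letters with the most likely payload, and other short letters. Bounding the output entropy class by class, the information is at most
$$(9\cdot0.03\,a+1-a-\pi)\log q+\kappa.$$

The two coefficients of $\log q$ sum to $1.03+7.27a+1/K\le1.757+1/K$. The smaller is at most half of this. Letting $K\to\infty$ proves the first part of (6).

### A better code

We use the greedy Gilbert bound. For $0<j\le N$, the space $[Q]^N$ contains at least $Q^j/2^N$ words that pairwise agree in fewer than $j$ places. Indeed, each chosen word excludes at most $2^NQ^{N-j}$ words.

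Let $n=10\ell$ and $\varepsilon=2^{-4000}$, and take $q$ so large that $T^\varepsilon\ge4$. The constants are not optimized. Use $\lceil q^{9\ell}/2^{17\ell}\rceil$ messages, which gives the rate in (6). Assign two words to each message $m$.

- A word $w(m)\in[q]^{17\ell}$, such that the words of distinct messages agree in fewer than $9\ell$ places.
- A word $z(m)\in[T]^{[n]\times[T]}$, such that the words of distinct messages agree in fewer than $\varepsilon nT$ places. There are enough of these because $T^{\varepsilon nT}/2^{nT}\ge2^{nT}\ge q^n$.

Alice transmits three blocks, in this order:

1. $\ell$ long letters, containing the first $9\ell$ coordinates of $w(m)$;
2. $8\ell$ short letters, whose payloads are the remaining coordinates;
3. $\ell$ short letters, the $i$th of which repeats as its payload the first coordinate of the $i$th long letter.

The short letter at time $t$ has tag $(r_t,z_{t,r_t}(m))$, where the seeds $r_t\in[T]$ are independent and uniform. One tenth of the letters are long, so the input constraint holds.

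Call a codeword $x'$ *consistent* if $x'_t\in y_t$ for all $t$. The transmitted word $x$ is consistent. Bob outputs the message of any consistent codeword. Fix the message $m$ and a causal strategy for James.

**A time at which the list is small.** Call a coordinate of $w$ *exposed* once it has been carried by a letter that was not erased. Suppose $h$ long letters are not erased. Then $9h\le9\ell$ coordinates are exposed at time $\ell$. Each later letter exposes at most one more, and the final count is
$$9h+8\ell+(\ell-h)=9\ell+8h.$$
Let $\tau\ge\ell$ be the first time at which exactly $9\ell$ coordinates are exposed. It is determined by $y_1,\dots,y_\ell$.

Let $\mathcal L$ be the set of messages having a codeword that is consistent up to time $\tau$. Each unerased output contains at most two letters. Choosing one letter from each such output fixes $9\ell$ coordinates of $w$, and so determines the message. Hence $|\mathcal L|\le2^n$.

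**Later tags separate $m$ from the list.** Condition on $y_1,\dots,y_\tau$. By causality, the seeds after time $\tau$ are still independent and uniform. For $m'\in\mathcal L\setminus\{m\}$, let $N_{m'}$ count the times $t>\tau$ with $z_{t,r_t}(m)=z_{t,r_t}(m')$.

This is a sum of independent indicators with mean at most $\varepsilon n$, so $\mathbb E\,\varepsilon^{-N_{m'}}\le e^n$. By Markov's inequality,
$$\Pr[N_{m'}>0.001n]\le(e/16)^n\le4^{-n}.$$
Take a union bound over $\mathcal L$. With probability at least $1-2^{-n}$, every codeword of every $m'\in\mathcal L\setminus\{m\}$ has a different tag from $x$ at all but $0.001n$ times after $\tau$. Assume this from now on.

**A consistent rival is too expensive.** Suppose a codeword $x'$ of a message $m'\ne m$ is consistent. Then $m'\in\mathcal L$. James paid $10(\ell-h)$ for erasures. At each unerased position with $x_t\ne x'_t$ he paid at least $1$, and he paid $2$ if these letters are twins. We first count as though all tags after $\tau$ differ, which overcounts by at most $0.002n$.

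*Case $9h\ge\ell$.* Here $\tau=\ell+(9\ell-9h)=n-9h\le9\ell$. There are $9h$ positions after $\tau$, including the whole third block, and each costs at least $1$.

Each of the $h$ unerased long letters accounts for one further unit. If $x$ and $x'$ differ at that letter, James paid $1$ there. If they agree, the corresponding letters in the third block are twins and cost $2$ rather than $1$. The total is at least
$$10(\ell-h)+9h+h=n.$$

*Case $9h<\ell$.* Since $8h$ coordinates become exposed after time $\tau$, there are at least $8h$ positions after $\tau$. The total is at least
$$10(\ell-h)+8h=n-2h>n-\tfrac n{45}>0.977n.$$

After subtracting $0.002n$, James paid more than $0.975n$ in both cases. This exceeds his budget of $0.97n$. So no rival is consistent, and the maximal error is at most $2^{-n}$.

For block lengths not divisible by ten, append at most nine fixed short letters that Bob ignores. The margin above absorbs the extra budget for large $n$. This proves (6) and Theorem 4. ∎

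**Remark on the argument in [1].** In the converse of [1], James first fixes a division point $\alpha$. He then builds the suffix of the schedule from a completely positive decomposition that depends on $\alpha$. The max–min formula supplies a good division point for that schedule, but it need not be the $\alpha$ used to build it. Theorem 2 avoids this circularity by fixing the schedule first, at the price of replacing $G$ by $\widehat G$.
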